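# A short proof of the Milnor sequence for controlled KK-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For separable C\*-algebras $A$ and $B$, Willett and Yu identified $KL(A,B)$ with an inverse limit of controlled $KK$-groups, and the closure of zero in $KK(A,B)$ with the corresponding $\varprojlim^1$. We prove their theorem, in the same generality, directly from the definition of $KK$ by homotopy classes of cycles. Two explicit formulas pass between Kasparov cycles and asymptotically central paths of projections. The proof uses neither Paschke duality nor the K-theory of localization algebras.

## 1. Introduction

### 1.1 The theorem

Throughout, $A$ and $B$ are separable C\*-algebras. A *module* over $B$ is a countably generated Hilbert $B$-module with a possibly degenerate representation of $A$. We write $a$ for the operator representing $a\in A$. All operators are adjointable.

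Fix a module $H=\ell^2\otimes H'$, with $A$ acting on the second factor, that has the following absorption property.

> **(Abs)** For every module $E$ there are contractions $W_j:E\to H$ such that $W_j^*W_ja=a$ and $\|aW_j-W_ja\|\to0$ for all $a\in A$.

Put $\mathbf H=H\oplus H$ and $e=1\oplus0$. Operators on $\ell^2$ act on $\mathbf H$ and commute with $A$ and $e$. Let $\Sigma$ be one of the sets $[-1,1]$, $[0,1]$, $\{0,1\}$. In the last case, assume that $A$ is unital and acts unitally on $H$.

For finite $X\subset A$ and $\varepsilon>0$, let $P(X,\varepsilon)$ be the space of self-adjoint $p\in e+\mathcal K(\mathbf H)$ with spectrum in $\Sigma$ such that
$$\|[p,a]\|<\varepsilon,\qquad \|a(p^2-p)\|<\varepsilon\qquad(a\in X).$$
It carries the norm topology and the sum $p\boxplus q=s_1ps_1^*+s_2qs_2^*$, where $s_1,s_2$ are isometries of $\ell^2$ with $s_1s_1^*+s_2s_2^*=1$. Replacing $B$ by $SB$, and $H$ by $C_0((0,1),H)$, replaces $P(X,\varepsilon)$ by its loop space at $e$. The controlled $KK$-groups of [WY] are therefore
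$$KK_\varepsilon(X,B)=\pi_0P(X,\varepsilon),\qquad KK_\varepsilon(X,SB)=\pi_1(P(X,\varepsilon),e).$$

Fix a decreasing sequence $P_n=P(X_n,\varepsilon_n)$, $n\ge1$, which is *cofinal*: every $P(X,\varepsilon)$ contains some $P_n$. For example, let $\varepsilon_n$ decrease to $0$ and let the $X_n$ increase, with union dense in $A$ or in its unit ball.

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. As in [WY], we use the Pimsner–Dadarlat description of the canonical topology on $KK(A,B)$ [D, §3]. This topology is first countable, and $\xi_j\to\xi_\infty$ if and only if some element of $KK(A,C(\overline{\mathbb N},B))$ evaluates to $\xi_j$ at every $j\in\overline{\mathbb N}$. Put $KL(A,B)=KK(A,B)/\overline{\{0\}}$.

**Theorem (Willett–Yu).** *There is a canonical exact sequence of abelian groups*
$$0\to{\varprojlim}^1KK_{\varepsilon_n}(X_n,SB)\xrightarrow{\ \delta\ }KK(A,B)\xrightarrow{\ \rho\ }\varprojlim KK_{\varepsilon_n}(X_n,B)\to0 .$$
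*The image of $\delta$ is $\overline{\{0\}}$. The map $\rho$ induces an isomorphism of topological groups $KL(A,B)\cong\varprojlim KK_{\varepsilon_n}(X_n,B)$, where each term of the inverse system is discrete.*

This statement contains both forms of the main theorem of [WY].

- **The general form** [WY, Theorems 6.14 and 7.8] has $\Sigma=[-1,1]$ and $H'$ absorbing in the sense of [T]. Absorption gives, by definition, isometries $W_j:E\to H$ with $W_j^*aW_j\to a$ for all $a$. Expanding $(aW_j-W_ja)^*(aW_j-W_ja)$ gives (Abs).
- **The unital form** has $\Sigma=\{0,1\}$ and $H'$ unitally absorbing. The same argument on $1_AE$ gives (Abs). Theorems 1.1 and 1.2 of [WY] are the case where $A$ is nuclear and $H=\ell^2\otimes B$ carries an infinite amplification of a faithful unital Hilbert space representation. This module is unitally absorbing by [K, Theorems 2 and 5].

Taking the limits over all pairs $(X,\varepsilon)$ gives the same groups, since $\varprojlim$ and $\varprojlim^1$ are unchanged on passing to a cofinal sequence [J].

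### 1.2 Previous work and what is new

Schochet [S] obtained a Milnor sequence for $KK$ under the UCT. The theorem above is due to Willett and Yu, and theirs is the only proof I know. Carrión [C] recently proved an $E$-theory analogue using shape systems; see also Bunke [Bu, §6.2]. These works use different inverse systems, and Carrión's comparison with controlled $KK$-theory invokes the Willett–Yu theorem.

The main difficulty is to identify $KK(A,B)$ with homotopy classes of asymptotically central paths of projections. In [WY] this starts from the theorem of Dadarlat, Willett and Wu [DWW] that $KK$ is the K-theory of a localization algebra. That theorem rests on Paschke duality [T], and hence on Kasparov's theorem that homotopy and operator homotopy define the same group. Willett and Yu then also need:

- a comparison of continuous and uniformly continuous localization algebras;
- stability of absorption under tensor products, and naturality of the duality isomorphism;
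- K-theory computations for a quotient of a multiplier algebra and an associated double;
- Kuiper's theorem and a reindexing lemma for $\varprojlim^1$;
- a further comparison of inverse systems to reach the unital form.

**The proof below uses none of these results, nor any lemma of [WY].** Its new ingredient is Proposition 2, a direct correspondence between cycles and paths of projections on arbitrary modules. It is given by the formulas
$$v=\begin{pmatrix}x(1-h)^{1/2}\\ h^{1/2}\end{pmatrix}\qquad\text{and}\qquad v=D+T(1-D).$$
Here $x$ is a cycle, $h$ is a quasicentral approximate unit, $D_t=\operatorname{diag}(p_t,p_{t+1},\dots)$, and $T$ is the shift. Absorption enters only once, in a partition of unity argument, and all choices of $\Sigma$ are treated together.

Several ideas are borrowed. The use of quasicentral approximate units follows [CH, DWW]. Summing the translates of a path and applying a shift is related to the Eilenberg swindles of [Y, DWW] and the discretization of [MT]. The maps $\rho$ and $\delta$ on paths, the rotation in Lemma 6, and the outline of §5 come from [WY]. The exactness argument in §4 is the classical computation of $\pi_0$ of a homotopy limit [BK].

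### 1.3 Standard facts

A module $E$ over $C(Y,B)$, with $Y$ compact and metrizable, has fibres $E_y$ over $B$. An operator $c$ has fibres $c(y)$. Objects over $B$ are *homotopic* if they are equivalent under the relation generated by unitary isomorphism and by being the two end fibres of an object over $C([0,1],B)$.

**(F1) Kasparov cycles** [Bl, §17]. A *cycle* is an operator $x:G\to G'$ between modules such that $ax-xa$, $a(x^*x-1)$ and $a(xx^*-1)$ are compact for all $a$. The homotopy classes of cycles form the group $KK(A,B)$ under direct sum. Identity operators represent $0$, and $[x]=[x']$ if $a(x-x')$ is compact for all $a$. The usual rotation from $yx\oplus1$ to $x\oplus y$ gives $[yx]=[y]+[x]$. In particular $[x^*]=-[x]$.

**(F2) Quasicentral approximate units** [A]. On every module $G$ there is a norm-continuous family of compact operators $0\le h_t\le1$, $t\geq1$, with $[a,h_t]\to0$ and $c(1-h_t)\to0$ for all $a\in A$ and all compact $c$.

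**(F3) Fibres.** If $c$ is a compact operator between modules over $C(Y,B)$, then $y\mapsto\|c(y)\|$ is continuous with maximum $\|c\|$. Every compact contraction between fibres lifts to a compact contraction.

**(F4) Isometries.** Any two isometries of $\ell^2$ are joined by a strongly continuous path of isometries $s_\theta$. For $c\in\mathcal K(\mathbf H)$, the path $s_\theta cs_\theta^*$ is then norm-continuous.

To see (F4), identify $\ell^2$ with $L^2[0,1]$. Rescaling onto $[0,\theta]$, for $\frac12\le\theta\le1$, joins $1$ to an isometry $w$ of infinite codimension. Any isometry $s$ is thus joined to $sw$, which equals $uw$ for a unitary $u$, and the unitary group is path connected. The last assertion is checked on rank-one operators.

## 2. Cycles and rays

A *path* of operators is a bounded norm-continuous family $v=(v_t)_{t\ge1}$ of operators between two modules. It is *central* if $\|av_t-v_ta\|\to0$ for all $a$. For central paths we write
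$$v\approx w\quad\text{if}\quad\|a(v_t-w_t)\|\to0\ \text{ for all }a\in A.$$
Sums, products and adjoints preserve centrality and respect $\approx$. In particular, the central paths on one module form a unital C\*-algebra, in which the paths $v\approx0$ form a closed ideal.

**Definition.** A *ray* $(E,e,p)$ consists of a module $E$, a projection $e$ commuting with $A$, and a self-adjoint central path $p$ on $E$ such that $p^2\approx p$ and every $p_t-e$ is compact.

We use the letter $e$ for the distinguished projection of any ray. Let $R(A,B)$ be the set of homotopy classes of rays, with the operation of direct sum. Three moves preserve the class of a ray.

- **(H1)** Replace $p$ by a ray $p'\approx p$ on the same $(E,e)$. The homotopy is the straight line.
- **(H2)** Add a constant ray $(F,e,e)$. The homotopy lives on $C([0,1],E)\oplus C_0((0,1],F)$.
- **(H3)** Replace $p_t$ by $p_{\tau(t)}$, where $\tau$ is continuous and $\tau(t)\ge t$. The homotopy is $p_{(1-s)t+s\tau(t)}$.

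**Definition.** A cycle $x:G\to eE$ is *linked* to a ray $(E,e,p)$ if there is a central path $v:G\to E$ with
$$v_t-x\ \text{ compact for all }t,\qquad v^*v\approx1,\qquad vv^*\approx p.$$

Links pass to direct sums and to fibres.

**Lemma 1.** *Let $e$ be a projection on $E$ commuting with $A$, and let $x:G\to eE$ be an operator. Let $v:G\to E$ be a central path with $v^*v\approx1$ and every $v_t-x$ compact. Then $x$ is a cycle if and only if $vv^*\approx p$ for some ray $(E,e,p)$.*

*Proof.* Suppose $vv^*\approx p$. For every $t$, the operators $ax-xa$, $a(x^*x-1)$ and $a(xx^*-e)$ agree modulo compacts with
$$av_t-v_ta,\qquad a(v_t^*v_t-1),\qquad a(v_tv_t^*-p_t).$$
These tend to $0$, so $x$ is a cycle.

Conversely, suppose $x$ is a cycle. Let $(g_t)$ be a continuous approximate unit of positive contractions in $A$. It is central and $g\approx1$. Put $p=e+g(vv^*-e)g$. Each $p_t-e$ is compact because $g_t(xx^*-e)$ is. Also $p\approx vv^*$, whence $p^2\approx p$. ∎

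For a ray $(E,e,p)$, define a ray on $E^\infty=E\oplus E\oplus\cdots$ by
$$e^\sharp=e\oplus1\oplus1\oplus\cdots,\qquad p^\sharp=p\oplus1\oplus1\oplus\cdots.$$
It is homotopic to $p$ by (H2).

**Proposition 2.**

1. *Every cycle is linked to a ray.*
2. *For every ray $p$, some cycle is linked to $p^\sharp$.*
3. *Two rays linked to the same cycle are homotopic.*
4. *Two cycles linked to the same ray are homotopic.*

*Proof.* (1) Given $x:G\to G'$, take $h$ on $G$ as in (F2). Put $E=G'\oplus G$, $e=1\oplus0$, and
$$v=\begin{pmatrix}x(1-h)^{1/2}\\ h^{1/2}\end{pmatrix}.$$
Each $v_t-x$ is compact. We have $c(1-h_t)^{1/2}\to0$ for every compact $c$. Taking $c=ax-xa$ shows that $v$ is central. Taking $c=a(x^*x-1)$ shows that
$$v^*v-1=(1-h)^{1/2}(x^*x-1)(1-h)^{1/2}\approx0.$$
Lemma 1 provides the ray.

(2) Links are preserved by reparametrizing with a homeomorphism of $[1,\infty)$. Divide each $[n,n+1]$ into finitely many intervals on which $p$ oscillates by less than $1/n$, and stretch each of these to length one. We may thus assume that $p$ is uniformly continuous and that $p_{t+r}-p_t\to0$ as $t\to\infty$, for each fixed $r\geq 0$.

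Let $T$ be the unilateral shift on $E^\infty$, and put
$$D_t=\operatorname{diag}(p_t,p_{t+1},p_{t+2},\dots),\qquad v=D+T(1-D).$$
Then $D$ is a central path with $D^2\approx D$ and $TD\approx DT$. So $v$ is central, and the cross terms in $v^*v$ and $vv^*$ are $\approx0$. Hence $v^*v\approx D+(1-D)=1$ and
$$vv^*\approx D+T(1-D)T^*=\operatorname{diag}(p_t,\ 1+p_{t+1}-p_t,\ 1+p_{t+2}-p_{t+1},\dots)\approx p^\sharp .$$

Put $x=e^\sharp v_1$. For fixed $t$, the diagonal entries $p_{t+n}-p_{1+n}$ of $D_t-D_1$ are compact and tend to $0$. Thus $v_t-v_1=(1-T)(D_t-D_1)$ is compact. So is
$$v_1-x=\operatorname{diag}((1-e)p_1,0,0,\dots).$$
By Lemma 1, $x$ is a cycle, and $v$ links it to $p^\sharp$.

(3) Let $v,v'$ link $x:G\to G'$ to rays $p,p'$ on modules $G'\oplus N$ and $G'\oplus N'$. After adding the constant rays $(N',0,0)$ and $(N,0,0)$, we may assume that both rays live on the same $(E,e)$. For $0\le s\le1$ put
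$$v^s=\begin{pmatrix}(1-s)v+sv'\\ \sqrt{s(1-s)}\,(v-v')\end{pmatrix}:G\to E\oplus E.$$
Each $v^s_t-\binom x0$ is compact, and
$$(v^s)^*v^s=(1-s)v^*v+s\,v'^*v'\approx1.$$
The family $(v^s)$ is a central path over $C([0,1],B)$. Apply Lemma 1 to it, with the constant cycle $x$ and the projection $e\oplus0$. We obtain a ray over $C([0,1],B)$ whose ends are $\approx p\oplus0$ and $\approx p'\oplus0$. Now use (H1) and (H2).

(4) Let $v,v'$ link $x:G\to eE$ and $x':G'\to eE$ to $p$. The central path $u=v'^*v$ satisfies
$$u^*u\approx v^*pv\approx v^*vv^*v\approx1,$$
and likewise $uu^*\approx1$. Each $u_t$ is a compact perturbation of the cycle $x'^*x$. Hence the functions $au-ua$, $a(u^*u-1)$ and $a(uu^*-1)$ are compact-valued and vanish at infinity. This says that
$$u:C_0([1,\infty),G)\to C_0([1,\infty),G')$$
is a cycle over $C([1,\infty],B)$. Its fibre at $\infty$ is the zero cycle. Therefore $0=[u_1]=[x'^*x]=[x]-[x']$. ∎

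**Corollary 3.** *Sending a cycle to a linked ray defines an additive bijection $\gamma:KK(A,B)\to R(A,B)$. For coefficients $C(Y,B)$, it commutes with taking fibres.*

*Proof.* By (1) and (3), a cycle $x$ determines a class $\gamma(x)$ of linked rays. By (2) and (4), a ray $p$ determines a class $\kappa(p)$ of cycles linked to $p^\sharp$. Both constructions apply over $C(Y,B)$ and commute with taking fibres. Taking $Y=[0,1]$ shows that both are homotopy invariant.

By definition, $\gamma\kappa[p]=[p^\sharp]=[p]$. If $x$ is linked to $p$, then $x\oplus1$ is linked to $p^\sharp$, so $\kappa\gamma[x]=[x\oplus1]=[x]$. Finally, $\gamma$ is additive because links pass to direct sums. ∎

## 3. Moving rays into the spaces $P_n$

Let $(E,e,p)$ be a ray and put $k=p-e$. Let $F$ be another module with a projection $e$ commuting with $A$. An *embedding* of the ray into $F$ is a central path $V:E\to F$ with
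$$Ve=eV,\qquad V^*Vk\approx k.$$
Then $V_*p:=e+VkV^*$ is a ray on $F$, because
$$(V_*p)^2-V_*p=V\big(p^2-p+k(V^*V-1)k\big)V^*\approx0 .$$

**Lemma 4.**

1. *Every ray over $C(Y,B)$ has an embedding into $C(Y,\mathbf H)$.*
2. *For every embedding $V$, the ray $V_*p$ is homotopic to $p$.*
3. *If $V$ and $W$ embed a ray $p$ over $B$ into $\mathbf H$, then $V_*p$ and $W_*p$ are the ends of a ray on $C([0,1],\mathbf H)$.*

*Proof.* (1) Let $(a_j)$ be dense in $A$. Call a compact contraction $U:E\to C(Y,\mathbf H)$ with $Ue=eU$ *good at* $(y,t)$ if
$$\|(a_jU-Ua_j)(y)\|<1/t,\qquad\|((U^*U-1)a_jk_t)(y)\|<1/t\qquad\text{for all }j\le t.$$
By (F3), this is an open condition on $(y,t)\in Y\times[1,\infty)$.

Some $U$ is good at any given $(y,t)$. Indeed, apply (Abs) to $eE_y$ and $(1-e)E_y$. This gives a contraction $W:E_y\to\mathbf H$ that commutes with $e$, satisfies the first inequalities, and has $W^*Wa=a$ for all $a$. Take $h$ far out in a quasicentral approximate unit for $E_y$, chosen as a direct sum of ones for the two summands. As $a_jk_t(y)$ is compact, $Wh$ satisfies both sets of inequalities. Lift its two blocks by (F3) to obtain $U$.

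Now choose a countable, locally finite partition of unity $(\lambda_i)$ on $Y\times[1,\infty)$ and operators $U_i$ that are good wherever $\lambda_i\neq0$. Choose isometries $r_i$ of $\ell^2$ with orthogonal ranges, and put
$$V_t=\sum_i\lambda_i(\cdot,t)^{1/2}\,r_iU_i .$$
Since $Y$ is compact, the sum is finite locally in $t$. By orthogonality, at each $(y,t)$,
$$V^*V=\sum_i\lambda_iU_i^*U_i,\qquad\|aV-Va\|^2\le\sum_i\lambda_i\|aU_i-U_ia\|^2.$$
So $V_t$ is good at $(y,t)$ for all $y$ and $t$. Hence $V$ is central and $V^*Vk\approx k$.

(2) The embeddings $\binom{\cos\theta}{\sin\theta\,V}:E\to E\oplus F$, for $0\le\theta\le\pi/2$, give a homotopy from $p\oplus e$ to $e\oplus V_*p$. Use (H2).

(3) By (F4), rays of the form $e+s_\theta VkV^*s_\theta^*$ join $V_*p$ to $(s_1V)_*p$. Likewise $W_*p$ is joined to $(s_2W)_*p$. The embeddings $\cos\theta\,s_1V+\sin\theta\,s_2W$ join these last two rays. All asymptotic estimates are uniform in $\theta$. ∎

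Call a ray on $C(Y,\mathbf H)$ *tight* if
$$p_t(y)\in P_n\quad\text{whenever }t\ge n.$$
By cofinality, every continuous map $Y\times[1,\infty)\to P_1$ with this property is a ray. For $Y=[0,1]$ we call it a *tight homotopy*.

**Proposition 5.** *Every ray over $C(Y,B)$ is homotopic to a tight ray. Two homotopic tight rays over $B$ are joined by a tight homotopy.*

*Proof.* We choose a continuous function $f:\mathbb R\to\mathbb R$ that fixes $\Sigma$ pointwise. If $\Sigma$ is an interval, let $f$ be a retraction onto it. If $\Sigma=\{0,1\}$, let $f=0$ on $(-\infty,\frac13]$ and $f=1$ on $[\frac23,\infty)$.

Given a ray $p$, choose an embedding $V$ into $C(Y,\mathbf H)$ and put $q=V_*p$. As $f$ fixes $0$ and $1$, we have $f(q)\approx q$, and each $f(q_t)-e$ is compact. For large $t$, the spectrum of $f(q_t)$ lies in $\Sigma$. When $\Sigma=\{0,1\}$, this is because taking $a=1_A$ gives $\|q_t^2-q_t\|\to0$.

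Thus, for each $n$, all fibres of $f(q_t)$ lie in $P_n$ once $t$ is large. Choose a continuous function $\tau(t)\ge t$ such that
$$f(q_r)(y)\in P_n\quad\text{whenever }y\in Y,\ t\ge n,\ r\ge\tau(t).\tag{$*$}$$
The ray $\hat p_t=f(q_{\tau(t)})$ is tight. It is homotopic to $p$ by Lemma 4(2), (H1) and (H3).

Now let $p$ be a ray over $B$. The tight homotopy class of $\hat p$ does not depend on $\tau$, since the functions satisfying $(*)$ form a convex set. It does not depend on $V$: apply $f$ and a suitable $\tau$ to the homotopy in Lemma 4(3). It is invariant under homotopies of $p$: apply the whole construction with $Y=[0,1]$. Finally, if $p$ is already tight, we may take $V=1$ and $\tau(t)=t$, and then $\hat p=p$. This proves the second assertion. ∎

The ray $p\boxplus q$ is unitarily isomorphic to $p\oplus q$. By Corollary 3 and Proposition 5, we may therefore identify **$KK(A,B)$ with the tight rays modulo tight homotopy**, with addition $\boxplus$ and with the constant ray $e$ as zero.

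## 4. The exact sequence

We first record the algebraic structure of the finite stages.

**Lemma 6.** *Let $P=P(X,\varepsilon)$. The sum $\boxplus$ makes $\pi_0P$ a commutative monoid with zero $[e]$. It induces the usual group law on $\pi_1(P,e)$, which is abelian. If $\Sigma$ is $\{0,1\}$ or $[0,1]$, then $\pi_0P$ is a group.*

*Proof.* Consider a sum of $p_1,\dots,p_m\in P$ in any order and bracketing, possibly with copies of $e$ inserted. It has the form
$$e+s\operatorname{diag}(p_1-e,\dots,p_m-e)\,s^*$$
for an isometry $s:(\ell^2)^m\to\ell^2$. This expression lies in $P$ for every isometry $s$. By (F4), $\boxplus$ is therefore associative and commutative with unit $e$, up to homotopies fixing the base point. The first two assertions follow, the second by the Eckmann–Hilton argument.

For inverses, take a path of rank-one projections $r_\theta\in M_2(\mathbb C)$ from $r_0=\operatorname{diag}(1,0)$ to $r_1=\operatorname{diag}(0,1)$. On $\mathbf H\oplus\mathbf H$, which we identify with $\mathbf H$ using $s_1,s_2$, put
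$$q_\theta(p)=p\otimes r_0+(1-p)\otimes r_\theta .$$
Then
$$[q_\theta(p),a]=[p,a]\otimes(r_0-r_\theta),\qquad q_\theta(p)^2-q_\theta(p)=(p^2-p)\otimes(r_0-r_\theta)^2.$$
Since $\|r_0-r_\theta\|\le1$, the operator $q_\theta(p)$ satisfies the inequalities defining $P$. It also inherits the spectral condition, which reads $p^2-p=0$ or $p^2-p\le0$.

The $q_\theta(e)$ form a path of projections in $M_4(\mathbb C)$ ending at $e\oplus(1-e)$. Choose a path of unitaries $u_\theta\in M_4(\mathbb C)$ with $u_\theta q_\theta(e)u_\theta^*=e\oplus e$ and $u_1=1\oplus w$, where $w$ exchanges the two copies of $H$. Then $u_\theta q_\theta(p)u_\theta^*$ is a path in $P$ from $e$ to $p\boxplus w(1-p)w$. ∎

For $\Sigma=[-1,1]$, the operator $1-p$ need not be a contraction. In that case we neither prove nor use the existence of inverses in $\pi_0P_n$. The inverse limit is a group in every case, by the surjectivity of $\rho$ proved next.

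**The map $\rho$.** For a tight ray $p$, put $\rho_n[p]=[p_n]\in\pi_0P_n$. The restriction of $p$ to $[n,n+1]$ lies in $P_n$, so these classes define a homomorphism
$$\rho:KK(A,B)\to\varprojlim\pi_0P_n.$$
It is surjective. Given a compatible sequence $([p_n])$, join $p_n$ to $p_{n+1}$ inside $P_n$ during $[n,n+1]$. The result is a tight ray.

**The map $\delta$.** Given loops $g_n$ in $P_n$ based at $e$, traverse $g_n$ during $[n,n+1]$. This gives a tight ray, and homotopies of the loops give a tight homotopy. By Lemma 6 we obtain a homomorphism
$$\delta_0:\prod_n\pi_1(P_n,e)\to KK(A,B),\qquad\rho\,\delta_0=0 .$$
To find its image and kernel, note that a tight homotopy is just a sequence of maps $[0,1]\times[n,n+1]\to P_n$ that agree on common edges.

**The image of $\delta_0$ is $\ker\rho$.** If $\rho[p]=0$, choose paths $c_n$ in $P_n$ from $p_n$ to $e$. The paths $c_n$, $p|_{[n,n+1]}$ and $c_{n+1}$ map three sides of the $n$th square into $P_n$. Extend over the square by retracting it onto these sides. We get a tight homotopy from $p$ to a ray that equals $e$ at every integer. The class of that ray is in the image of $\delta_0$.

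**The kernel of $\delta_0$.** A tight homotopy from the ray defined by $(g_n)$ to the constant ray restricts, on the edge $t=n$, to a loop $b_n$ in $P_n$. The $n$th square shows that
$$[g_n]=[b_n]-[b_{n+1}]\quad\text{in }\pi_1(P_n,e).$$
Conversely, given loops $b_n$ in $P_n$ satisfying these equations, every square can be filled, and the fillings form such a tight homotopy. So $\ker\delta_0$ is the image of the map $(b_n)\mapsto(b_n-b_{n+1})$ on $\prod_n\pi_1(P_n,e)$.

The cokernel of that map is $\varprojlim^1\pi_1(P_n,e)$ by definition. Hence $\delta_0$ induces an isomorphism $\delta:\varprojlim^1\pi_1(P_n,e)\to\ker\rho$, and the sequence is exact.

## 5. The topology

**Proposition 7.** *A sequence $\xi_j$ converges to $\xi_\infty$ in $KK(A,B)$ if and only if, for every $n$, we have $\rho_n(\xi_j)=\rho_n(\xi_\infty)$ for all large $j$.*

*Proof.* Suppose $\xi_j\to\xi_\infty$, and take a class over $C(\overline{\mathbb N},B)$ with fibres $\xi_j$. By Corollary 3 and Proposition 5, it is represented by a tight ray whose fibres $p^j$ represent the $\xi_j$. For fixed $n$, we have $p^j_n\to p^\infty_n$ in norm.

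Take $f$ as in Proposition 5. For large $j$, the path
$$s\mapsto f\big((1-s)p^j_n+sp^\infty_n\big)$$
has spectrum in $\Sigma$, and it tends uniformly to $p^\infty_n$ as $j\to\infty$. The inequalities defining $P_n$ are strict, so this path eventually lies in $P_n$. Thus $\rho_n(\xi_j)=\rho_n(\xi_\infty)$ for large $j$.

Conversely, assume the stated condition, and choose tight representatives $p^j$ of $\xi_j$ for $j\in\overline{\mathbb N}$. There are integers $n_j\to\infty$ with $\rho_{n_j}(\xi_j)=\rho_{n_j}(\xi_\infty)$ for all but finitely many $j\in\mathbb N$. For each such $j$, redefine $p^j$ on $[1,n_j+1]$ as follows. It follows $p^\infty$ until time $n_j$, and then moves inside $P_{n_j}$ to $p^j_{n_j+1}$.

The new ray is tight, and it has the same class by (H1). On each bounded time interval we now have $p^j=p^\infty$ for all large $j$. So $(j,t)\mapsto p^j_t$ is continuous, and it is a tight ray over $C(\overline{\mathbb N},B)$. By Corollary 3, it gives a $KK$-class with fibres $\xi_j$. Hence $\xi_j\to\xi_\infty$. ∎

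The canonical topology on $KK(A,B)$ and the topology pulled back along $\rho$ are both first countable. By Proposition 7 they have the same convergent sequences, so they are equal.

Since $\varprojlim\pi_0P_n$ is Hausdorff, it follows that $\overline{\{0\}}=\ker\rho=\operatorname{im}\delta$. Since $\rho$ is surjective, it induces an isomorphism of topological groups $KL(A,B)\cong\varprojlim\pi_0P_n$. The maps $\rho$ and $\delta$ depend only on the data in §1.1. This completes the proof of the theorem. ∎
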